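\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stable laws for arbitrary analytic singularities]{Stable laws for random dynamical systems and observables with arbitrary analytic singularities}
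\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Birkhoff sums with infinite variance along iid compositions of finitely many piecewise analytic maps, in any dimension. The maps are either expanding, or volume preserving with a mixing assumption on the averaged operator only. We prove a quenched stable limit theorem, with nonrandom constants, for every subanalytic observable outside $L^2$, for instance a quotient of analytic functions. Nothing is assumed about the shape, dimension or recurrence of the singular set. For expanding maps, and for uniformly equidistributing systems such as random rotations of the sphere, we obtain a complete dichotomy: a subanalytic observable is either cohomologous to a square-integrable one or has a nondegenerate stable limit. Under an $L^2$ spectral gap we also show that the annealed and quenched stable laws are equivalent for all measurable observables with regularly varying tails. Hyperbolicity is not needed for these conclusions, and does not imply them: a rational observable of the baker's map has no limit law.
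\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper asks which observables of infinite variance obey a stable law over a given random or deterministic system. For H\"older observables of an expanding map the corresponding question has a complete answer: each one is cohomologous to a constant or satisfies a nondegenerate central limit theorem. We prove an analogue for unbounded observables with analytic singularities, such as $f/g$ with $f$ and $g$ real analytic.

Large values of an observable arrive in clusters, which are determined by the way the dynamics moves the singular set. Existing results deal with this in one of two ways: (1) the singularity is placed generically, so that there are no clusters; (2) the singularity is adapted to the dynamics, so that the clusters can be computed.

\smallskip
\noindent{\bf Example of (1):} Aimino, Nicol and T\"or\"ok \cite{ANT} take $\phi(x)=|x-x_*|^{-1/\alpha}$ and iid compositions of piecewise expanding interval maps. For almost every realization $\omega$ they obtain
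\[
\frac1{b_n}\Big[\sum_{j=0}^{n-1}\phi\circ T_\omega^j-c_n\Big]\xrightarrow{d}\text{an $\alpha$-stable law},
\]
together with a functional version, where $b_n$ and $c_n$ do not depend on $\omega$. This holds for non-recurrent $x_*$ off the discontinuities if $\alpha<1$, and for almost every $x_*$ if $1\le\alpha<2$.

\smallskip
\noindent{\bf Example of (2):} Gou\"ezel \cite{Gou08} takes $\phi(x)=x^{-1/\alpha}$ and the doubling map. The pole is a fixed point, each cluster is a geometric progression, and the limit is stable with a modified scale.

\smallskip
Further results of the first kind are due to Tyran-Kami\'nska \cite{TK} and, for billiards and intermittent maps, to Nicol, Singh and T\"or\"ok \cite{NST}. For the second kind see Freitas, Freitas and Todd \cite{FFT}, Couto \cite{Cou} on correlated poles, and \cite{CFFT} on dynamically defined Cantor sets. Extreme values for observables maximized on curves are studied in \cite{CHN}. A complete theory exists for Gibbs--Markov maps and observables which are regular on each partition element \cite{AD,Gou10}. There the sums behave as if they were independent.

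For stationary sequences there are general criteria for stable limits \cite{Jak,DH,BJMW}. They take as hypotheses the existence of joint tail asymptotics and the absence of long clusters, and their limit may be degenerate. For Markov chains with a spectral gap see \cite{JKO,EJV}, where the transition operator is also assumed to have smoothing properties which finitely many maps do not provide. Quenched Gaussian and Poisson laws for invertible systems are proved in \cite{ALS,Auer}, under hyperbolicity or mixing along the fibers.

We verify everything needed for a stable law simultaneously for all subanalytic observables, and we do so for almost every realization. There are three ingredients. First, subanalytic geometry shows that the joint tails always have asymptotics, and that mixing estimates are uniform over all level sets of the observable. Second, a recursion for the quenched characteristic function has errors that form martingales in $\omega$. For volume preserving maps this needs no mixing along the fibers, so it applies even to isometries. Third, one coboundary, built from conditional medians, removes all cancellation inside clusters. To our knowledge the resulting dichotomy is new even for a single expanding map of the two-torus.

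The results are stated in Section~\ref{sec:main}. Section~\ref{sec:tools} collects tools, and Section~\ref{sec:anc} treats tails and decay of correlations. The quenched estimates are in Section~\ref{sec:scheme}. Convergence is proved in Section~\ref{sec:stable} and nondegeneracy in Section~\ref{sec:nondeg}. Section~\ref{sec:annealed} compares the annealed and quenched laws for measurable observables. The Appendix deals with rotations and the baker's map.

\section{Main Results}\label{sec:main}

Let $M$ be the cube $[0,1]^d$, or a closed connected real analytic Riemannian manifold of dimension $d$ embedded analytically in a Euclidean space. Let $m$ be its normalized volume. \emph{Subanalytic} always means globally subanalytic (see Section~\ref{ssec:suban}). Subanalytic functions may be discontinuous and unbounded. They include semialgebraic functions, quotients of analytic functions on $M$, and rational powers of the distance to a subanalytic set. We set a function equal to $0$ at its poles.

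Let $T_1,\dots,T_r:M\to M$ be subanalytic maps, nonsingular with respect to $m$. We allow $r=1$. Let $\bP$ be the Bernoulli measure on $\Omega=\{1,\dots,r\}^{\bZ}$ with weights $p_i>0$, and let $\sigma$ be the shift. Write
\[
T_\omega^k=T_{\omega_{k-1}}\circ\dots\circ T_{\omega_0},\qquad x_k=T_\omega^kx .
\]
In both classes below there are probability measures $\nu^\omega$ with $(T_{\omega_0})_*\nu^\omega=\nu^{\sigma\omega}$. The annealed measure is $\mu(d\omega,dx)=\bP(d\omega)\nu^\omega(dx)$, and $\nu$ is its marginal on $M$. Expectations under $\mu$, $\nu^\omega$ and $\bP$ are written $\bE$, $\bE^\omega$ and $\bE_\bP$.

An \emph{observable} is a tuple $\phi=(\phi_1,\dots,\phi_r)$ of real functions on $M$. The main case is $\phi_1=\dots=\phi_r$. Put
\[
X_k=\phi_{\omega_k}(x_k),\quad S_n=\sum_{k=0}^{n-1}X_k,\quad H(y)=\mu(|X_0|>y),\quad V(y)=\bE\min(X_0^2,y^2).
\]

\begin{defin}[tame observables]
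The observable $\phi$ is tame if $\phi_i=\operatorname{sgn}(g_i)|g_i|^\beta$ for subanalytic functions $g_i$ and a real number $\beta>0$.
\end{defin}

This includes all subanalytic observables, and $\dist(x,Z)^{-\beta}$ for every subanalytic $Z$ and $\beta>0$. Lemma~\ref{lem:tails} shows that a tame $\phi\notin L^2$ satisfies
\begin{equation}\label{eq:tail}
H(y)\sim c\,y^{-\alpha}(\log y)^\kappa,\qquad c>0,\quad 0<\alpha\le2,\quad \kappa\in\{0,1,2,\dots\}.
\end{equation}
We call $\alpha$ the \emph{index} of $\phi$. It is rational if $\phi$ is subanalytic.

\begin{defin}[scaling and centering constants]\label{def:const}
For large $n$, the constants of $\phi$ are defined by
\[
nV(b_n)=b_n^2,\qquad c_n=n\,\bE\big(X_0\one_{\{|X_0|\le b_n\}}\big).
\]
\end{defin}

Thus $b_n$ has order $(n\log^\kappa n)^{1/\alpha}$ if $\alpha<2$, and $(n\log^{\kappa+1}n)^{1/2}$ if $\alpha=2$.

\begin{defin}[quenched stable law]
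We say that $\phi$ satisfies the quenched $\alpha$-stable law with constants $b_n,c_n$ if there is an $\alpha$-stable L\'evy process $\zeta$, not depending on $\omega$, such that for $\bP$-a.e.\ $\omega$ all finite-dimensional distributions of
\[
\zeta_n(s)=\frac1{b_n}\big[S_{\lfloor ns\rfloor}-sc_n\big],\qquad s\ge0,
\]
under $\nu^\omega$ converge to those of $\zeta$. For $\alpha=2$ the process is Brownian. The law is called degenerate if $\zeta$ is a deterministic drift.
\end{defin}

\subsection{Random piecewise expanding maps}\label{ssec:exp}

Let $P_i$ be the transfer operator of $T_i$ with respect to $m$, and $P_\omega^k=P_{\omega_{k-1}}\cdots P_{\omega_0}$. Suppose that the $P_i$ are bounded on a Banach algebra $\cB$ of functions, with continuous inclusions $\Lip\subset\cB\subset L^\infty(m)$. We use the conditions of Conze and Raugi \cite{CR}, as in \cite{ANT}.

\begin{description}
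\item[(Dec)] There are $C>0$ and $\theta<1$ such that $\|P_\omega^kf\|_\cB\le C\theta^k\|f\|_\cB$ for all $\omega$, $k$ and all $f\in\cB$ with $m(f)=0$.
\item[(Min)] There is $c>0$ such that $P_\omega^k\one\ge c$ for all $\omega$ and $k$.
\end{description}

We call this the \emph{expanding case}. Here $\nu^\omega=h_\omega m$, where $h_\omega=\lim_kP^k_{\sigma^{-k}\omega}\one$.

\begin{thm}\label{thm:exp}
Assume {\bf (Dec)} and {\bf (Min)}.
\begin{enumerate}[(a)]
\item Every tame $\phi\notin L^2$ satisfies the quenched stable law, with its own index and constants. The law is nondegenerate if $\phi$ is bounded below.
\item For every subanalytic $\phi$ there is a subanalytic $u:M\to\bR$ such that
\[
\psi_i=\phi_i+u\circ T_i-u
\]
has the following property. Either $\psi\in L^2$, or $\phi$ satisfies a nondegenerate quenched stable law with the index and constants of $\psi$.
\end{enumerate}
\end{thm}

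The alternatives in (b) exclude each other: in the first, the centered sums are tight under $\mu$ at the scale $\sqrt n$.

\begin{exmp}
The hypotheses hold for any finite family of analytic maps of a closed manifold which expand the Riemannian metric. Here $\cB=\Lip$, and one uses the standard cone contraction argument \cite{Liv}. They hold with $\cB={\rm BV}$ for the interval maps of \cite[Section 2.1]{ANT} whose branches extend analytically to closed intervals. They also hold for a single mixing subanalytic map in Saussol's class \cite{Sau} whose invariant density is bounded below, with $\cB$ the quasi-H\"older space.
\end{exmp}

\subsection{Random conservative maps}\label{ssec:cons}

Suppose now that every $T_i$ preserves $m$, and take $\nu^\omega=m$. Let $Uf=\sum_ip_i\,f\circ T_i$, and let $L^2_0$ be the mean zero subspace of $L^2(m)$. In the \emph{conservative case} we assume one of the following.

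\begin{description}
\item[(Gap)] The spectral radius of $U$ on $L_0^2$ is less than $1$.
\item[(Unif)] There are $C,\delta_0>0$ such that $\|U^kf-m(f)\|_\infty\le Ce^{-k^{\delta_0}}\|f\|_{\Lip}$ for all $k$ and all Lipschitz $f$.
\end{description}

\begin{thm}\label{thm:cons}
Assume {\bf (Gap)} or {\bf (Unif)}.
\begin{enumerate}[(a)]
\item Every tame $\phi\notin L^2$ satisfies the quenched stable law, with its own index and constants. The law is nondegenerate if $\phi$ is bounded below.
\item Under {\bf (Unif)}, the dichotomy of Theorem~\ref{thm:exp}(b) holds.
\item If $\|U\|_{L_0^2}<1$ and $\phi_1=\dots=\phi_r$, the law in (a) is always nondegenerate.
\end{enumerate}
\end{thm}

\begin{exmp}
Condition {\bf (Gap)} holds for equally weighted toral automorphisms generating a Zariski dense subgroup of ${\rm SL}_d(\bR)$, and for their small conservative perturbations \cite[Corollary 1.5]{DD}. For examples on spheres see \cite{DDZ}.

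The norm condition in (c) holds on $\mathbb T^2$ for the uniform measure on a finite symmetric generating set of ${\rm SL}_2(\bZ)$ containing the identity (see \cite{FS}). By convexity it persists if we add any conservative subanalytic map, such as the standard map, with any probability less than $1$.
\end{exmp}

In the next result every composition $T_\omega^k$ is an isometry.

\begin{cor}\label{cor:rot}
Let $T_1,\dots,T_r$ be rotations of $S^d$, $d\ge2$, generating a dense subgroup of ${\rm SO}(d+1)$. Then {\bf (Unif)} holds. If the rotations $T_iT_j^{-1}$ generate a dense subgroup, then every subanalytic function on $S^d$ which is not in $L^2$ satisfies a nondegenerate quenched stable law.
\end{cor}

\subsection{A hyperbolic counterexample}

The hypotheses above cannot be replaced by uniform hyperbolicity and exponential decay of correlations.

\begin{prop}\label{prop:baker}
Let $T(x,y)=(2x-\lfloor2x\rfloor,(y+\lfloor2x\rfloor)/2)$ be the baker's map, and let $\phi(x,y)=x^{-2}+y^{-2}$. There are no constants $b_n>0$ and $c_n$ for which $(S_n-c_n)/b_n$ has a nondegenerate limit law under $m$.
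\end{prop}

Here $m(\phi>z)\sim2z^{-1/2}$, and each of the two terms of $\phi$ satisfies a stable law by \cite{Gou08}.

\begin{rem}[Scope of the results]
We prove convergence of finite-dimensional distributions. Convergence in the $J_1$ topology, obtained in \cite{ANT} for generic poles, is false in our generality because of clusters. Unlike \cite{ANT}, we require the maps to be subanalytic, and we do not treat intermittent maps. We do not know whether the dichotomy holds under {\bf (Gap)} alone.
\end{rem}

\section{Probabilistic and geometric tools}\label{sec:tools}

\subsection{Regular variation and characteristic functions}\label{ssec:rv}

The following facts are classical \cite{Fel}. We have $V(b)=\int_0^b2yH(y)\,dy$. If $H$ is regularly varying with index $-\alpha$, $0<\alpha<2$, then $V(y)\sim2y^2H(y)/(2-\alpha)$. If \eqref{eq:tail} holds with $\alpha=2$, then
\begin{equation}\label{eq:two}
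V(y)\asymp(\log y)^{\kappa+1},\quad y^2H(y)=o(V(y)),\quad \bE\big(|X_0|^3\one_{\{|X_0|\le y\}}\big)=\cO(y^3H(y)).
\end{equation}
In both cases $b_n=n^{1/\alpha+o(1)}$. If also $\mu(X_0>y)/H(y)$ converges, then
\[
\Psi_0(t)=\lim_{n\to\infty}\big[n\,\bE(e^{\ii tX_0/b_n}-1)-\ii tc_n/b_n\big]
\]
exists and is the exponent of a nondegenerate $\alpha$-stable law. So $\Re\Psi_0(1)<0$, and for each $a>0$ there is a real $d_a$ with
\begin{equation}\label{eq:scaling}
\Psi_0(at)=a^\alpha\Psi_0(t)+\ii d_at .
\end{equation}

We use L\'evy's continuity theorem in the following form, which has the usual proof. If characteristic functions converge Lebesgue almost everywhere to a continuous function equal to $1$ at the origin, then that function is a characteristic function and the laws converge.

\subsection{Martingale inequalities}

\begin{thm}[Pinelis {\cite[Theorem 3.5]{Pin}}]\label{thm:pin}
If $D_1,\dots,D_N$ are martingale differences in a separable Hilbert space and $\|D_j\|\le a$, then
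\[
\bP\Big(\max_{k\le N}\Big\|\sum_{j\le k}D_j\Big\|\ge\gamma\Big)\le2\exp\Big(-\frac{\gamma^2}{2Na^2}\Big).
\]
\end{thm}

Let $\cF_j$ be the $\sigma$-algebra on $\Omega$ generated by the $\omega_i$ with $i<j$.

\begin{lem}\label{lem:lag}
Let $1\le L\le N$. Suppose that for $0\le j<N$ the complex variable $D_j$ is $\cF_{j+L+1}$-measurable, $|D_j|\le a$, and $\bE_\bP(D_j|\cF_{j-L})=0$. Then
\[
\bP\Big(\Big|\sum_jD_j\Big|\ge\gamma\Big)\le6L\exp\Big(-\frac{\gamma^2}{36NLa^2}\Big).
\]
\end{lem}

\begin{proof}
Each residue class modulo $2L+1$ is a martingale difference sequence with at most $2N/L$ terms. Apply Theorem~\ref{thm:pin} to each class, with threshold $\gamma/(3L)$.
\end{proof}

\subsection{Subanalytic sets}\label{ssec:suban}

Subanalytic sets and maps are those definable over the ordered real field with the analytic functions restricted to compact cubes; see \cite{DM}. They are preserved by Boolean operations, projections, composition and differentiation. A \emph{subanalytic family} consists of the fibers $A_a\subset M$ of a subanalytic subset of $\bR^k\times M$.

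The number of connected components is bounded in any such family. The boundary of a subanalytic subset of $M$ has dimension less than $d$. A subanalytic map is analytic outside a closed subanalytic set of dimension less than $d$, and does not increase dimension.

Let $T_w$ be the composition along a finite word $w$. As $T_w$ is nonsingular, Sard's theorem shows that its critical set is null. So outside a null subanalytic set, the fibers of $T_w$ consist of a bounded number of regular points. In particular, each $P_\omega^k\one$ agrees almost everywhere with a subanalytic function.

Call a function of $y$ \emph{log-monomial} if it vanishes for large $y$, or is asymptotic to $cy^{-a}(\log y)^\kappa$ with $c>0$, $a\in\bR$ and $\kappa\in\{0,1,\dots\}$. Finite sums of such functions are log-monomial. \emph{A bounded ratio of log-monomial functions converges.}

\begin{thm}[Comte, Lion and Rolin \cite{CLR}; see also {\cite[Theorem 1.3]{CM}}]\label{thm:clr}
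Let $(A_y)_{y>0}$ be a subanalytic family and $f\ge0$ a bounded subanalytic function. Then $\int_{A_y}f\,dm$ is a polynomial in subanalytic functions of $y$ and their logarithms. In particular it is log-monomial, with $a$ rational.
\end{thm}

The last assertion follows from Puiseux expansion at infinity. The next lemma is a standard estimate of Vitushkin type (see \cite{YC}).

\begin{lem}\label{lem:tube}
For each subanalytic family $\cA$ there is $C$ such that, for all $A\in\cA$ and $\rho>0$, the set of points within distance $\rho$ of both $A$ and $M\setminus A$ has volume at most $C\rho$.
\end{lem}

\begin{proof}
Using finitely many analytic charts, we may assume $M=[0,1]^d$ and $\rho\le1$. Choose a grid of mesh $\rho$ whose vertices avoid $Z=\partial A$. If a closed cell meets $Z$, choose a face of least dimension $j\ge1$ which meets $Z$. Its relative interior contains a whole component of the intersection of $Z$ with its affine span. There are $\cO(\rho^{j-d})$ relevant spans, and each meets $Z$ in a uniformly bounded number of components. So $\cO(\rho^{1-d})$ cells meet $Z$, and the $\rho$-neighborhood of $Z$ has volume $\cO(\rho)$.
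\end{proof}

\section{Ancillary Results}\label{sec:anc}

\subsection{The sample measures}

In the expanding case, {\bf (Dec)} applied to $P_i\one-\one$ shows that $h_\omega$ exists. Together with {\bf (Min)} it gives
\begin{equation}\label{eq:h}
\|h_\omega-P^k_{\sigma^{-k}\omega}\one\|_\cB\le C\theta^k,\qquad\|h_\omega\|_\cB\le C,\qquad C^{-1}\le h_\omega\le C .
\end{equation}
In the conservative case put $h_\omega=1$. In both cases $\nu$ has density $h=\bE_\bP h_\omega$, which is bounded below and is a uniform limit of bounded subanalytic functions.

Since $h_\omega$ is $\cF_0$-measurable, under $\mu$ the point $x_0$ has law $\nu$ and is independent of $(\omega_k)_{k\ge0}$. So $(x_k)$ is a stationary Markov chain. Also $\bE^\omega f(X_j)\le C\,\bE f(X_0)$ for all $f\ge0$, all $j$ and all $\omega$. We use this without comment.

\subsection{Tails and clusters of bounded length}

A \emph{box} is a product of intervals of any type.

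\begin{lem}\label{lem:tails}
Let $\phi\notin L^2$ be tame. Then \eqref{eq:tail} holds. For every box $Q$ and every $k$, the functions
\[
\mu\big((X_0,\dots,X_K)\in yQ\big),\qquad\mu(\pm X_0X_k>y^2)
\]
are log-monomial.
\end{lem}

\begin{proof}
Let $A_y$ be a subanalytic family with $m(A_y)>0$ for large $y$. By Theorem~\ref{thm:clr}, $m(A_y)^{-1}\int_{A_y}f\,dm$ converges for every bounded subanalytic $f\ge0$. By uniform approximation it converges for $f=h$, and the limit is positive. Hence $\nu(A_y)$ is log-monomial.

Each probability in the statement, and $H(y)$, is a finite sum $\sum_wp_w\,\nu(A^w_{y^{1/\beta}})$ over words $w$, with subanalytic families $A^w$. So all of them are log-monomial. Finally, $H\to0$ gives $\alpha>0$, and $\phi\notin L^2$ gives $H>0$ and $\alpha\le2$.
\end{proof}

In particular $\mu(X_0>y)/H(y)$ converges, so $\Psi_0$ is defined.

\begin{lem}\label{lem:window}
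Let $\phi\notin L^2$ be tame. For all $K\ge0$ and $t\in\bR$ the limit
\[
\Psi_K(t)=\lim_{n\to\infty}\Big[n\,\bE\big(e^{\ii tS_{K+1}/b_n}-e^{\ii tS_K/b_n}\big)-\ii tc_n/b_n\Big]
\]
exists. The difference $q_K=\Psi_K-\Psi_0$ satisfies $q_K(at)=a^\alpha q_K(t)$ for $a>0$.
\end{lem}

\begin{proof}
Let $\mathbf X=(X_0,\dots,X_K)$, with the maximum norm, and
\[
G(v)=(e^{\ii v_0}-1)(e^{\ii(v_1+\dots+v_K)}-1).
\]
By stationarity, we must show that $q_K(t)=\lim_nn\,\bE G(t\mathbf X/b_n)$ exists and is homogeneous.

Suppose $\alpha<2$. The function $G$ is bounded, continuous and $\cO(\|v\|^2)$. So the events $\|\mathbf X\|<\gamma b$ and $\|\mathbf X\|>b/\gamma$ contribute $\cO(\gamma^{2-\alpha}+\gamma^\alpha)$ to $\bE G(t\mathbf X/b)/H(b)$ as $b\to\infty$. On $\{\gamma\le\|v\|\le1/\gamma\}$, approximate $G(t\,\cdot)$ uniformly by finite combinations of indicators of boxes $Q$ in that set. Each ratio $\mu(\mathbf X\in bQ)/H(b)$ is bounded, and so converges by Lemma~\ref{lem:tails}. Therefore $\bE G(t\mathbf X/b)/H(b)$ converges. Replacing $b$ by $b/a$ gives homogeneity, and $nH(b_n)\to1-\alpha/2$.

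Suppose $\alpha=2$. Taylor's formula and \eqref{eq:two} give
\[
\bE G(t\mathbf X/b)=-\frac{t^2}{b^2}\sum_{k=1}^K\bE\big(X_0X_k\one_{\{\|\mathbf X\|\le b\}}\big)+\cO(H(b)).
\]
Up to $\cO(b^2H(b))$, the $k$-th expectation is the mean of $X_0X_k$ clipped to $[-b^2,b^2]$, namely
\[
\int_0^b2y\big[\mu(X_0X_k>y^2)-\mu(X_0X_k<-y^2)\big]\,dy .
\]
Both probabilities are at most $2H(y)$, so their ratios to $H(y)$ converge. Since $V(b)\to\infty$, the integral divided by $V(b)$ converges. As $n=b_n^2/V(b_n)$ and $nH(b_n)\to0$, the limit $q_K(t)$ exists and is a multiple of $t^2$.
\end{proof}

\subsection{Decay of correlations}

Let $Q_k=U^k$ in the conservative case. In the expanding case let $Q_kf=P_\omega^k(fh_\omega)/h_{\sigma^k\omega}$. In both cases $Q_k$ is positive, fixes constants, and maps $L^1(\nu^\omega)$ to $L^1(\nu^{\sigma^k\omega})$ preserving integrals. The point of the next lemma is that only $L^2$ norms appear in (b).

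\begin{lem}\label{lem:mix}
There is $\delta\in(0,1]$ such that for each subanalytic family $\cA$ there is $C$ for which $\eps_k=Ce^{-k^\delta}$ has the following properties.
\begin{enumerate}[(a)]
\item In the expanding case and under {\bf (Unif)}, $\|Q_k\one_A-\nu^\omega(A)\|_\infty\le\eps_k$ for all $A\in\cA$.
\item In all cases, if $f\in L^2$ and the sets $\{\pm f>y\}$, $y>0$, belong to $\cA$, then
\[
\|Q_kf-\nu^\omega(f)\|_2\le\eps_k\|f\|_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:tube} there are functions $f_-\le\one_A\le f_+$ with Lipschitz norms $\cO(1/\rho)$ and $m(f_+-f_-)=\cO(\rho)$. Apply {\bf (Unif)} to $f_\pm$, or {\bf (Dec)} to $(f_\pm-\nu^\omega(f_\pm))h_\omega$. Then use positivity and optimize over $\rho$.

(b) Under {\bf (Gap)} this holds for every $f\in L^2$. Otherwise we adapt Ibragimov's covariance inequality \cite{Ibr}. Put $\nu'=\nu^{\sigma^k\omega}$ and $\Gamma(f,g)=\int(Q_kf-\nu^\omega(f))g\,d\nu'$. For $A\in\cA$ and measurable $B$, part (a) and positivity give
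\[
|\Gamma(\one_A,\one_B)|\le\min\big(\nu^\omega(A),\eps_k\nu'(B)\big).
\]
Let $f,g\ge0$ have decreasing rearrangements $f^*,g^*$. Integrating over level sets,
\begin{align*}
|\Gamma(f,g)|&\le\int_0^\infty\!\!\int_0^\infty\min\big(\nu^\omega(f>y),\eps_k\nu'(g>y')\big)\,dy\,dy'\\
&=\int_0^\infty f^*(v)g^*(v/\eps_k)\,dv\le\sqrt{\eps_k}\,\|f\|_2\|g\|_2 .
\end{align*}
Split general $f,g$ into positive and negative parts, and adjust $C$ and $\delta$.
\end{proof}

From now on $\eps_k$ refers to a family containing all the sets $\{\phi_i\in I\}$, $\{|\phi_i|\in I\}$ and $\{\max_i|\phi_i|\in I\}$, where $I$ is an interval. For tame $\phi$ these form a subanalytic family, after reparametrizing the endpoints of $I$. Put $\bar\eps_K=\sum_{k>K}\eps_k$.

\begin{cor}\label{cor:anti}
Let $f\ge0$ be bounded and nondecreasing, and put $f_j=f(|X_j|)$. For $k\ge1$,
\[
\bE(f_jf_{j+k})\le C(\bE f_0)^2+C\eps_k\,\bE f_0^2 ,
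\]
with $C$ independent of $f$. In the expanding case the same bound holds for $\bE^\omega(f_jf_{j+k})$, for every $\omega$.
\end{cor}

\begin{proof}
In the expanding case apply Lemma~\ref{lem:mix}(b) to $f(|\phi_{\omega_j}|)$. In the conservative case put $f^i=f(|\phi_i|)$. The left side equals $\sum_{i,i'}p_ip_{i'}\int f^i\cdot(U^{k-1}f^{i'})\circ T_i\,dm$, and we apply the lemma to $f^{i'}$.
\end{proof}

\section{Scheme of proofs}\label{sec:scheme}

Let $\phi\notin L^2$ be tame. For $2^\ell\le n<2^{\ell+1}$ set
\[
L=\lceil\ell^{2/\delta}\rceil,\quad R=L^4,\quad Y_j=\frac{X_j}{b_n}\one_{\{|X_j|>R\}},\quad\eta_j=\min(1,|Y_j|),\quad\bar\eta=\bE\eta_0 .
\]
Then $e^{-L^\delta}$ decays faster than any power of $n$. For large $n$,
\begin{equation}\label{eq:sizes}
n\,\bE\eta_0^2\le1,\qquad n\bar\eta^2\le CL^{-4},\qquad\frac{nV(R)}{b_n^2}=\frac{V(R)}{V(b_n)}\le\ell^{-1/2}.
\end{equation}
The first bound follows from the definition of $b_n$, and the third from Section~\ref{ssec:rv}. For the second, if $\alpha<2$ choose $a\le1$ with $\alpha/2<a<\alpha$, and use $\bar\eta\le b_n^{-a}\bE|X_0|^a$. If $\alpha=2$, use $\bar\eta\le b_n^{-1}R^{-1/2}\bE|X_0|^{3/2}$ and $b_n^2\ge n$.

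We show that the values below $R$ are negligible, and then compute the quenched characteristic function of the rest.

\subsection{The small values}

Let $f_i=\phi_i\one_{\{|\phi_i|\le R\}}-\bE(X_0\one_{\{|X_0|\le R\}})$ and $\Sigma_k=\sum_{j<k}f_{\omega_j}(x_j)$. These depend on $n$ only through $\ell$.

\begin{lem}\label{lem:small}
For $\bP$-a.e.\ $\omega$ and every integer $\tau\ge1$,
\[
\max_{k\le\tau n}\|\Sigma_k\|_{L^2(\nu^\omega)}=o(b_n).
\]
\end{lem}

\begin{proof}
Put $v=V(R)^{1/2}$. We use Gordin's decomposition \cite{Gor} in the variable $\omega$.

In the conservative case let $\bar f=\sum_ip_if_i$ and $g=\sum_{k\ge0}U^k\bar f$. Lemma~\ref{lem:mix}(b) gives $\|g\|_2\le Cv$. Regard
\[
D_j=f_{\omega_j}\circ T_\omega^j+g\circ T_\omega^{j+1}-g\circ T_\omega^j
\]
as a random element of $L^2(m)$. Since $\bar f+Ug-g=0$, these are martingale differences, and $\|D_j\|\le Cv$.

In the expanding case, Lemma~\ref{lem:mix}(b) bounds the variance of $\Sigma_k$ under $\nu^\omega$ by $Ckv^2$. The mean is $\sum_{j<k}a(\sigma^j\omega)$, where $a(\omega)=\nu^\omega(f_{\omega_0})$. We have $\bE_\bP a=0$ and $|a|\le Cv$. By \eqref{eq:h}, $a$ is within $C\theta^kv$ of a function of $\omega_{-k},\dots,\omega_0$. Hence $g=\sum_{k\ge0}\bE_\bP(a\circ\sigma^k|\cF_0)$ satisfies $|g|\le Cv$. The variables $D_j=(a+g\circ\sigma-g)\circ\sigma^j$ are martingale differences bounded by $Cv$.

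In both cases
\[
\|\Sigma_k\|_{L^2(\nu^\omega)}\le\Big\|\sum_{j<k}D_j\Big\|+Cv\sqrt k ,
\]
and the last term is $o(b_n)$ by \eqref{eq:sizes}. Theorem~\ref{thm:pin} and \eqref{eq:sizes} give
\[
\bP\Big(\max_{k\le\tau2^{\ell+1}}\Big\|\sum_{j<k}D_j\Big\|\ge\gamma b_{2^\ell}\Big)\le2\exp(-c\gamma^2\ell^{1/2}/\tau).
\]
This is summable in $\ell$, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{The large values}

Define the nonrandom quantity
\[
\chi_{n,K}(t)=\bE\big(e^{\ii t(Y_0+\dots+Y_K)}-e^{\ii t(Y_1+\dots+Y_K)}\big).
\]
Fix integers $\tau,J\ge1$ and a finite set $\Theta\subset\bR$, and let $N=\tau n$. A \emph{profile} is a sequence $t_0,\dots,t_{N-1}$ in $\Theta$ which changes value at most $J$ times. The number of profiles is polynomial in $n$.

\begin{prop}\label{prop:large}
There is $C$, independent of $K$, such that for $\bP$-a.e.\ $\omega$ and every $K$,
\[
\limsup_{n\to\infty}\ \max_{\text{\rm profiles}}\Big|\bE^\omega\exp\Big(\ii\sum_{j<N}t_jY_j\Big)-\exp\Big(\sum_{j<N}\chi_{n,K}(t_j)\Big)\Big|\le C\bar\eps_K .
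\]
\end{prop}

The recursion below is in the spirit of Tikhomirov \cite{Tik}. Describing clusters by differences of consecutive partial sums goes back to Jakubowski \cite{Jak}; see also \cite{BJMW}.

\begin{proof}
Fix $K$ and let $n$ be large in terms of $K$. Constants $C$ do not depend on $K$, although the terms $\cO(n^{-2})$ and $o(1)$ may.

\smallskip
{\bf Step 1. Preliminaries.} Put $z_j=e^{\ii t_jY_j}$, $\xi_j=z_j-1$ and $\lambda_j=\chi_{n,K}(t_j)$. Then $|\xi_j|\le C\eta_j$. Moreover
\[
1+\chi_{n,K}(t)=\bE e^{\ii tY_0}+\bE G(tY_0,\dots,tY_K),
\]
and the last term has modulus at most $C\sum_{k=1}^K\bE\eta_0\eta_k$. Corollary~\ref{cor:anti} and \eqref{eq:sizes} give
\begin{equation}\label{eq:lambda}
|\lambda_j|\le C\bar\eta,\qquad|1+\lambda_j|\le1+C/n .
\end{equation}
So all partial products of the $1+\lambda_j$ are bounded by $C$. Since $n\bar\eta^2\to0$, we also have $\prod_j(1+\lambda_j)=\exp(\sum_j\lambda_j)+o(1)$.

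Call $j$ \emph{regular} if $L\le j<N-L$ and the profile is constant on $[j-L,j+L]$. There are $\cO(L)$ other indices. Each will contribute $\cO(\bar\eta)$, which is $o(1)$ in total.

By \eqref{eq:sizes}, $NLa^2\log n\to0$ if $a=C\bar\eta$ or $a=CL/n$. For these values of $a$ the bound of Lemma~\ref{lem:lag} decays faster than any power of $n$. So sums covered by that lemma tend to $0$ almost surely, uniformly over profiles.

\smallskip
{\bf Step 2. Mixing for a window.} Fix the word $\omega_0\dots\omega_K$. Let $W$ be a bounded Lipschitz function of $(Y_0,\dots,Y_K)$, with bounds independent of $n$, viewed as a function of $x_0$. We claim that
\begin{equation}\label{eq:window}
\|Q_kW-\nu^\omega(W)\|_1=\cO(n^{-2})\qquad\text{for }k\ge L-K .
\end{equation}
Choose $A$ with $H(n^A)\le n^{-2}$. Cut $[-n^A,n^A]$ into polynomially many intervals of length at most $n^{-2}$, each contained in or disjoint from $[-R,R]$. Up to $\cO(n^{-2})$ in $L^1$, the function $W$ is then a combination, with bounded coefficients, of polynomially many indicators $\one\{(X_0,\dots,X_K)\in Q\}$ with $Q$ a box. These sets lie in one subanalytic family, which depends on $K$ but not on $n$. Lemma~\ref{lem:mix}(b) for that family proves \eqref{eq:window}.

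\smallskip
{\bf Step 3. The conservative case.} Let $F_j=\int z_0\cdots z_{j-1}\,dm$. Then $F_0=1$ and $|F_{j+1}-F_j|\le C\bar\eta$. For regular $j$ put
\[
Z_j=z_0\cdots z_{j-L-1},\qquad W_j=z_{j-K}\cdots z_{j-1}\xi_j,\qquad I_j=\int Z_jW_j\,dm .
\]
Deleting the factors $z_{j-L},\dots,z_{j-K-1}$ from $F_{j+1}-F_j=\int z_0\cdots z_{j-1}\xi_j\,dm$ gives
\[
|F_{j+1}-F_j-I_j|\le CB_j,\qquad B_j=\sum_{k=K+1}^L\int\eta_{j-k}\eta_j\,dm .
\]
Let $w(y)$ be the average of $W_j$ over $\omega_{j-K},\dots,\omega_j$ when $x_{j-K}=y$. By stationarity, $m(w)=\lambda_j$. Both $Z_j$ and $T_\omega^{j-L}$ are determined by $\cF_{j-L}$. Hence \eqref{eq:window} gives
\[
\bE_\bP(I_j|\cF_{j-L})=\int Z_j\cdot(U^{L-K}w)\circ T_\omega^{j-L}\,dm=\lambda_jF_{j-L}+\cO(n^{-2}).
\]
Put $D_j=I_j-\bE_\bP(I_j|\cF_{j-L})$. Since $|F_j-F_{j-L}|\le CL\bar\eta$,
\[
|F_{j+1}-(1+\lambda_j)F_j-D_j|\le CB_j+CL\bar\eta^2+\cO(n^{-2}).
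\]
Multiply by the nonrandom weights $\pi_j=\prod_{j<i<N}(1+\lambda_i)$ and sum. The sum telescopes, and $nL\bar\eta^2\to0$, so
\[
\Big|F_N-\prod_{j<N}(1+\lambda_j)\Big|\le\Big|\sum_{j\text{ regular}}\pi_jD_j\Big|+C\sum_{j\text{ regular}}B_j+o(1).
\]
As $|\pi_jD_j|\le C\bar\eta$, the first sum tends to $0$ almost surely by Lemma~\ref{lem:lag}.

The maps preserve $m$, so $B_j$ depends only on $\omega_{j-L},\dots,\omega_j$. By the Cauchy--Schwarz inequality, $B_j\le CL/n$. So Lemma~\ref{lem:lag} also applies to $B_j-\bE_\bP B_j$. Finally, Corollary~\ref{cor:anti} gives $\bE_\bP B_j\le CL\bar\eta^2+C\bar\eps_K/n$. Thus $\sum B_j\le C\bar\eps_K+o(1)$ almost surely, which settles this case.

\smallskip
{\bf Step 4. The expanding case.} Here the recursion runs backwards. Let $F_j=\bE^\omega(z_j\cdots z_{N-1})$, so that $F_N=1$ and $|F_j-F_{j+1}|\le C\bar\eta$. For regular $j$ put
\[
W_j=\xi_jz_{j+1}\cdots z_{j+K},\qquad Z_j=z_{j+L+1}\cdots z_{N-1},\qquad\lambda_j^\omega=\bE^\omega W_j .
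\]
For the other indices put $\lambda_j^\omega=\lambda_j$. The fiberwise form of Corollary~\ref{cor:anti} shows that $\lambda_j^\omega$ satisfies \eqref{eq:lambda}, and that for regular $j$
\[
|F_j-F_{j+1}-\bE^\omega(W_jZ_j)|\le CL\bar\eta^2+C\bar\eps_K/n .
\]
For fixed $\omega$, $Z_j$ is a function of $x_{j+L+1}$ of modulus one. So \eqref{eq:window} gives $\bE^\omega(W_jZ_j)=\lambda_j^\omega F_{j+L+1}+\cO(n^{-2})$. Therefore
\[
|F_j-(1+\lambda_j^\omega)F_{j+1}|\le CL\bar\eta^2+C\bar\eps_K/n+\cO(n^{-2}).
\]
Telescoping yields $|F_0-\exp(\sum_j\lambda_j^\omega)|\le C\bar\eps_K+o(1)$ for every $\omega$.

It remains to prove that $\sum_j(\lambda_j^\omega-\lambda_j)\to0$ almost surely. We have $\bE_\bP\lambda_j^\omega=\lambda_j$. In the integral defining $\lambda_j^\omega$, replace $h_{\sigma^j\omega}$ by $P^L_{\sigma^{j-L}\omega}\one$. By \eqref{eq:h} the error is $\cO(\theta^L)$. The result depends only on $\omega_{j-L},\dots,\omega_{j+K}$ and is bounded by $C\bar\eta$. Subtract its mean and apply Lemma~\ref{lem:lag}.
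\end{proof}

\section{Stable laws: convergence in Theorems~\ref{thm:exp} and~\ref{thm:cons}}\label{sec:stable}

Put $a_n=\bE(Y_0\one_{\{|Y_0|\le1\}})$. We first check that
\begin{equation}\label{eq:chi}
n\big(\chi_{n,K}(t)-\ii ta_n\big)\to\Psi_K(t).
\end{equation}
Write $X_k/b_n=Y_k+Y_k'$. By \eqref{eq:sizes}, $n\,\bE(Y'_k)^2\to0$. Since $Y_0Y_0'=0$, replacing $X_0/b_n$ by $Y_0$ in the function $e^{\ii ty}-1-\ii ty\one_{\{|y|\le1\}}$ changes it by $\cO((Y_0')^2)$. Replacing every $X_k/b_n$ by $Y_k$ changes $G(t\mathbf X/b_n)$ by at most
\[
C\sum_{j,k\le K}|Y_j'|\min(1,|X_k|/b_n).
\]
By the Cauchy--Schwarz inequality, both changes have mean $o(1/n)$. So \eqref{eq:chi} follows from Lemma~\ref{lem:window}.

For $K'>K$ we have $|\chi_{n,K'}(t)-\chi_{n,K}(t)|\le C_t\sum_{K<k\le K'}\bE\eta_0\eta_k$. Corollary~\ref{cor:anti} then gives $|\Psi_{K'}(t)-\Psi_K(t)|\le C_t\bar\eps_K$. Hence
\begin{equation}\label{eq:Psi}
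\Psi(t)=\lim_{K\to\infty}\Psi_K(t)
\end{equation}
exists. The difference $\Psi-\Psi_0$ is positively homogeneous of degree $\alpha$. So $\Psi$ is continuous and satisfies \eqref{eq:scaling}.

Fix $\vartheta\in\bR^J$ and let $\Theta=\{0,\vartheta_1,\dots,\vartheta_J\}$. Given $0=s_0<\dots<s_J\le\tau$, use the profile with $t_j=\vartheta_i$ for $\lfloor ns_{i-1}\rfloor\le j<\lfloor ns_i\rfloor$, and $t_j=0$ afterwards. Since $c_n/(nb_n)\to0$,
\[
\zeta_n(s)=\sum_{j<\lfloor ns\rfloor}(Y_j-a_n)+\frac{\Sigma_{\lfloor ns\rfloor}}{b_n}+o(1).
\]
Apply Lemma~\ref{lem:small}, Proposition~\ref{prop:large} and \eqref{eq:chi}, and let $K\to\infty$. Outside a $\bP$-null set which depends only on $\vartheta$,
\[
\bE^\omega\exp\Big(\ii\sum_{i=1}^J\vartheta_i\big(\zeta_n(s_i)-\zeta_n(s_{i-1})\big)\Big)\to\exp\Big(\sum_{i=1}^J(s_i-s_{i-1})\Psi(\vartheta_i)\Big).
\]
By Fubini's theorem, for $\bP$-a.e.\ $\omega$ this holds for every $J$, almost every $\vartheta$, and all choices of times. By the continuity theorem, the finite-dimensional distributions converge to those of a L\'evy process with exponent $\Psi$. By \eqref{eq:scaling} that process is $\alpha$-stable or a drift. It is a drift exactly when $\Re\Psi\equiv0$. \qed

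\section{Nondegeneracy}\label{sec:nondeg}

\subsection{A criterion: end of the proof of parts (a)}

Let $\phi\notin L^2$ be tame. The number of $j<K$ with $|X_j|>y$ has mean $KH(y)$. By Corollary~\ref{cor:anti} its second moment is at most $CKH(y)+CK^2H(y)^2$. The Cauchy--Schwarz inequality gives $c>0$, independent of $K$, with
\begin{equation}\label{eq:max}
\liminf_{y\to\infty}\frac{\mu(\max_{j<K}|X_j|>y)}{H(y)}\ge cK .
\end{equation}

\begin{lem}\label{lem:nd}
Suppose that, for some $c>0$ and infinitely many $K$,
\[
\liminf_{y\to\infty}\frac{\mu(|S_K|>y)}{H(y)}\ge cK .
\]
Then the stable law is nondegenerate.
\end{lem}

\begin{proof}
Since $V(b_n)\to\infty$, for these $K$ we have
\[
\liminf_nn\,\bE\min(1,S_K^2/b_n^2)=\liminf_n\frac1{V(b_n)}\int_0^{b_n}2y\,\mu(|S_K|>y)\,dy\ge cK .
\]
By the definition of $\Psi_k$,
\[
n\,\bE\big(1-\cos(tS_K/b_n)\big)\to-\sum_{k<K}\Re\Psi_k(t),
\]
boundedly for $t\in[0,1]$. Also $\int_0^1(1-\cos ty)\,dt\ge c'\min(1,y^2)$ for an absolute constant $c'>0$. Integrate over $t$, divide by $K$, and let $K\to\infty$. The convergence in \eqref{eq:Psi} is uniform on $[0,1]$ by homogeneity, so $-\int_0^1\Re\Psi(t)\,dt\ge cc'>0$.
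\end{proof}

If $\phi$ is bounded below, then $S_K\ge\max_{j<K}|X_j|-CK$. So \eqref{eq:max} and Lemma~\ref{lem:nd} complete the proof of part (a) of both theorems.

\subsection{The dichotomy: proof of parts (b)}

We construct $u$ so that, from almost every starting point, long sums of $\psi$ have a definite chance of being bounded below and a definite chance of being bounded above. L\'evy's maximal inequality then prevents a large value from being cancelled later.

\smallskip
{\bf Step 1. A chain with uniform bounds.} Extend the stationary sequence $(\omega_k,x_k)$ to $k\in\bZ$. Under {\bf (Unif)} put $y_k=x_k$ and $X'_k=X_k$. In the expanding case put $y_k=x_{-k}$ and $X_k'=X_{-k-1}$. In both cases $X'_k$ is the value of $\phi$ on the step from $y_k$ to $y_{k+1}$. Given $y_j$, the later steps are independent of the earlier ones.

Write $\mu_y$ for the law conditioned on $y_0=y$. For $A$ in a subanalytic family and almost every $y$,
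\begin{equation}\label{eq:unif}
\mu_y(y_k\in A)\le C_0\big(m(A)+\eps_k\big),
\end{equation}
where $\eps_k$ is the sequence attached to that family. Under {\bf (Unif)} this is Lemma~\ref{lem:mix}(a). In the expanding case the left side is $h(y)^{-1}\bE_\bP P_\omega^k(\one_Ah)(y)$, and we use the same lemma with \eqref{eq:h}.

\smallskip
{\bf Step 2. The median.} Let $S'_N=X_0'+\dots+X'_{N-1}$. We claim that there is $c_0>0$, independent of $N$, and for each $N$ a subanalytic function $v$, such that for almost every $y$
\begin{equation}\label{eq:median}
\mu_y\big(S_N'\ge v(y)\big)\ge2c_0,\qquad\mu_y\big(S'_N\le v(y)\big)\ge2c_0 .
\end{equation}
Under {\bf (Unif)}, $S'_N$ takes one subanalytic value for each word $w$ of length $N$, with probability $p_w$. Let $v(y)$ be the smallest median.

In the expanding case the values are indexed by the pairs $(w,z)$ with $T_wz=y$. Their probabilities are
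\[
\frac{p_w\,h(z)}{h(y)\,|\Jac T_w(z)|}.
\]
Let $v(y)$ be the smallest median for the weights $p_w/|\Jac T_w(z)|$, normalized to have sum one. Since $h$ is bounded above and below, these weights are comparable to the true probabilities, uniformly in $N$.

In either case there are boundedly many values and weights, all subanalytic in $y$ outside a null subanalytic set, where we put $v=0$. So $v$ is subanalytic, which proves the claim.

Now fix $N$ with $C_0\sum_{k\ge N}\eps_k<c_0/2$, where $\eps_k$ belongs to the family of level sets of $\phi$. Put $u=v$ under {\bf (Unif)}, and $u=-v$ in the expanding case. The value of $\psi$ on the $k$-th step is then $X_k'+v(y_{k+1})-v(y_k)$. Let $\widetilde S_k$ be the sum of the first $k$ such values.

\smallskip
{\bf Step 3. Both signs are possible.} For $k\ge N$,
\[
\widetilde S_k=\big[S'_N-v(y_0)\big]+\big[X'_N+\dots+X'_{k-1}+v(y_k)\big].
\]
By \eqref{eq:unif}, the second bracket exceeds $(k+1)a$ in modulus with $\mu_y$-probability at most
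\[
C_0k\,m\big(\max_i|\phi_i|>a\big)+c_0/2+C_0\,m(|v|>a)+C_0\eps_k' .
\]
Here $\eps'_k$ belongs to the family $\{|v|>a\}$. Choose $k_0\ge N$ with $C_0\eps'_k<c_0/4$ for $k\ge k_0$. For each such $k$, choose $a$ so large that the displayed bound is at most $c_0$. With \eqref{eq:median}, this gives constants $C_k$ such that, for $k\ge k_0$ and almost every $y$,
\begin{equation}\label{eq:signs}
\mu_y(\widetilde S_k\ge-C_k)\ge c_0,\qquad\mu_y(\widetilde S_k\le C_k)\ge c_0 .
\end{equation}

\smallskip
{\bf Step 4. Conclusion.} Let $K\ge k_0$ and $C'=\max_{K\le k\le2K}C_k$. Stop at the first $j\le K$ with $|\widetilde S_j|>a$, and apply \eqref{eq:signs} to the remaining $2K-j$ steps. This gives
\[
\mu\big(|\widetilde S_{2K}|>a-C'\big)\ge c_0\,\mu\Big(\max_{j\le K}|\widetilde S_j|>a\Big)\ge c_0\,\mu\Big(\max_{j<K}|\widetilde S_{j+1}-\widetilde S_j|>2a\Big).
\]
Suppose $\psi\notin L^2$. By stationarity, and by \eqref{eq:max} and \eqref{eq:tail} for $\psi$, the hypothesis of Lemma~\ref{lem:nd} holds for $\psi$. So $\psi$ satisfies a nondegenerate quenched stable law. The Birkhoff sums of $\psi$ and $\phi$ differ by $u(x_k)-u(x_0)$, which is tight under $\nu^\omega$ because the densities are bounded. Hence $\phi$ satisfies the same law.

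If instead $\psi\in L^2$, the decomposition in the proof of Lemma~\ref{lem:small}, with no truncation, bounds the annealed variance of its Birkhoff sums by $Cn$. This gives the tightness asserted after Theorem~\ref{thm:exp}. \qed

\subsection{A gap in norm: proof of Theorem~\ref{thm:cons}(c)}

Let $\rho=\|U\|_{L^2_0}<1$. Let $D$ be multiplication by $e^{\ii\phi/b_n}$, and put $\varsigma^2=1-|m(e^{\ii\phi/b_n})|^2$. A prime denotes the projection to $L_0^2$.

Take a unit vector $f$ and put $g=DUf$. Since $\|(D\one)'\|=\varsigma\le1$ and $|m(f)|\ge1-\|f'\|$,
\[
\|g'\|\ge|m(f)|\varsigma-\|f'\|\ge\varsigma-2\|f'\| .
\]
Hence $\|f'\|^2+\|g'\|^2\ge\varsigma^2/5$, and
\[
\|Ug\|^2\le1-(1-\rho^2)(\|f'\|^2+\|g'\|^2)\le1-(1-\rho^2)\varsigma^2/5 .
\]
So $\|(DU)^2\|\le1-c\varsigma^2$ for some $c>0$. The classical iid limit theorem gives $n\varsigma^2\to-2\Re\Psi_0(1)>0$. Since $\bE e^{\ii S_n/b_n}=\langle(DU)^n\one,\one\rangle$, integrating the quenched limit over $\omega$ yields $|e^{\Psi(1)}|<1$. \qed

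\section{The annealed case}\label{sec:annealed}

Our constants and limits are not random, so each quenched law above implies the annealed law by integration over $\omega$. Under {\bf (Gap)} the converse holds too, with no regularity of the maps or the observable.

\begin{thm}\label{thm:ann}
Let $T_1,\dots,T_r$ be measure preserving maps of any standard probability space $(M,m)$ satisfying {\bf (Gap)}. Let $\phi$ be measurable, with $H$ regularly varying of index $-\alpha$, $0<\alpha<2$. The following are equivalent, and the limits coincide.
\begin{enumerate}[(a)]
\item $(S_n-c_n)/b_n$ converges in law under $\bP\times m$.
\item It converges in law under $m$ for $\bP$-a.e.\ $\omega$.
\item It converges in law under $m$ for a set of $\omega$ of positive probability.
\end{enumerate}
\end{thm}

\begin{proof}
For $\alpha<2$, Corollary~\ref{cor:anti} and Section~\ref{sec:scheme} use tameness only through the regular variation of $H$ and Lemma~\ref{lem:mix}(b). Under {\bf (Gap)} the latter holds for all of $L^2$. So those results remain valid.

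Fix $t$ and let $\Phi_n(\omega)=\bE^\omega e^{\ii t(S_n-c_n)/b_n}$. Lemma~\ref{lem:small} and Proposition~\ref{prop:large} provide nonrandom numbers $\Phi_{n,K}$ with
\[
\limsup_n|\Phi_n(\omega)-\Phi_{n,K}|\le C\bar\eps_K\qquad\text{for $\bP$-a.e.\ }\omega .
\]
By Fatou's lemma for bounded sequences, the same bound holds with $\bE_\bP\Phi_n$ in place of $\Phi_n(\omega)$. Letting $K\to\infty$, we find that $\Phi_n-\bE_\bP\Phi_n\to0$ almost surely. Thus, for $\bP$-a.e.\ $\omega$, the difference between the quenched and annealed characteristic functions tends to $0$ at almost every $t$. The continuity theorem finishes the proof.
\end{proof}

\section{Appendix}

\subsection{Rotations: proof of Corollary~\ref{cor:rot}}

We use the following theorem of Varj\'u \cite[Theorem 6]{Var}. Each compact connected semisimple Lie group has a finite set of nontrivial irreducible representations with this property. If a probability measure has norm less than $1$ in each of them, then for some $c>0$ and all large $A$ it has norm at most $1-c/\log^2A$ in every nontrivial irreducible representation whose highest weight has size at most $A$.

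In a nontrivial irreducible representation of ${\rm SO}(d+1)$, the measure $\sum p_i\delta_{T_i}$ has spectral radius less than $1$. Otherwise the $T_i$, and hence the whole group, would have a common eigenvector. So Varj\'u's theorem applies to a convolution power. Splitting a Lipschitz function into spherical harmonics of degree below and above $A$, we get
\[
\|U^kf-m(f)\|_2\le C\big(e^{-ck/\log^2A}+A^{-1}\big)\|f\|_{\Lip}.
\]
Take $\log A=k^{1/3}$. The operator $U$ does not increase Lipschitz norms, and
\[
\|g\|_\infty\le C\|g\|_2^{2/(d+2)}\|g\|_{\Lip}^{d/(d+2)}.
\]
This proves {\bf (Unif)} with $\delta_0=1/4$.

For the last assertion we must exclude $\psi\in L^2$ in the dichotomy. If it held, then $u\circ T_i-u\circ T_j\in L^2$ for all $i,j$. Let $Z$ be the closed set of points near which $u$ is not square-integrable. It is a proper subset of $S^d$, since $u$ is subanalytic, and it is invariant under all $T_iT_j^{-1}$. So $Z$ is empty. Then $u\in L^2$ and $\phi\in L^2$, a contradiction. \qed

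\subsection{The baker's map: proof of Proposition~\ref{prop:baker}}

In binary notation, the orbit is $x_k=0.e_ke_{k+1}\dots$ and $y_k=0.e_{k-1}e_{k-2}\dots$, where $(e_k)_{k\in\bZ}$ are iid fair digits. Suppose that consecutive ones occur at positions $j$ and $j+g$. Put $A=1.e_{j+g+1}e_{j+g+2}\dots$ and $B=1.e_{j-1}e_{j-2}\dots$. Then
\[
\sum_{k=j+1}^{j+g}\phi(x_k,y_k)=\tfrac43(4^g-1)\,\Xi,\qquad\Xi=A^{-2}+B^{-2}.
\]
The successive gaps $g$ are iid, equal to $k$ with probability $2^{-k}$. Given a gap, $A$ and $B$ are independent and uniform on $[1,2]$.

Fix $s>0$ and let $n=\lfloor s2^\ell\rfloor$. There are $n/2+o(n)$ gaps up to time $n$. The incomplete gaps at the two ends make a tight contribution to $S_n$. For fixed $k_0$, the gaps with $g<\ell-k_0$ contribute $\cO(2^{-k_0})$ in mean to $S_n/4^\ell$.

For $k\ge-k_0$, the numbers of gaps of length $\ell+k$ converge to independent Poisson variables with means $s2^{-k-1}$. The number of short gaps between two of these long gaps tends to infinity in probability. Given the indices and lengths of the long gaps, the other gaps are iid and conditioned on an event whose probability tends to one. Each mark $\Xi$ is determined up to $\cO(2^{-q})$ by the $q$ gaps on either side. So the marks of the long gaps are asymptotically iid and independent of the lengths.

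Letting $\ell\to\infty$ and then $k_0\to\infty$, we obtain $S_{\lfloor s2^\ell\rfloor}/4^\ell\xrightarrow{d}\zeta(s)$. Here $\zeta$ is the subordinator with L\'evy measure
\[
\Lambda=\sum_{k\in\bZ}2^{-k-1}\,{\rm Law}\big(\tfrac43\,4^k\,\Xi\big).
\]
The density of $\Xi$ is a convolution of two bounded densities on $[\frac14,1]$. So it is continuous and vanishes outside $(\frac12,2)$. Therefore $\Lambda$ has a continuous density on $(0,\infty)$ which vanishes at the points $\frac23\,4^k$. Such a density is not a power function, so $\zeta(1)$ is not stable.

If $(S_n-c_n)/b_n$ had a nondegenerate limit, the convergence of types theorem would make all the variables $\zeta(s)$ of one type. Then $\zeta(1)$ would be stable, a contradiction. \qed

\end{document}
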